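\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.28in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\x}{\check{x}}
\newcommand{\s}{\check{s}}
\newcommand{\z}{\check{z}}
\newcommand{\dC}{\check{C}}
\newcommand{\dZ}{\check{Z}}
\newcommand{\dB}{\check{B}}
\newcommand{\dH}{\check{H}}

\begin{document}
\title[The torsor square for trivializations]{A short proof of the torsor theorem for trivializations of differential cocycles}
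\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Redden associated four sets to a Hopkins--Singer differential cocycle with vanishing characteristic class. He proved that they form a commutative square, and that this square is a torsor for the differential cohomology square one degree lower. We give a shorter proof. The trivializations of a cocycle are the solutions of one inhomogeneous linear equation, and we show that each of the four sets is the image of this solution set under a homomorphism independent of the cocycle. All parts of the theorem follow from this at once. No exact sequence of differential cohomology is used, and the only input beyond elementary algebra and calculus is de Rham's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $M$ be a smooth manifold, and let $\Lambda$ be a totally disconnected subgroup of a finite-dimensional real vector space $V$, for instance $\Z\subset\R$. A class in the differential cohomology group $\dH^n(M;\Lambda)$ has a characteristic class and a curvature, and the two have the same image in $H^n(M;V)$. This gives the \emph{standard square} in degree $n$,
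\begin{equation}\label{eq:standard}
\vcenter{\xymatrix{
\dH^n(M;\Lambda)\ar[r]\ar[d] & H^n(M;\Lambda)\ar[d]\\
\Omega^n(M;V)_\Lambda\ar[r] & H^n(M;V)_\Lambda .}}
\end{equation}
Here $\Omega^n(M;V)_\Lambda$ consists of the closed forms with periods in $\Lambda$, and $H^n(M;V)_\Lambda$ is the image of $H^n(M;\Lambda)$ in $H^n(M;V)$.

Hopkins--Singer \cite{HS05} represent a class of degree $k$ by a differential cocycle $\x$. A trivialization of $\x$ is a differential cochain $\s$ with $d\s=\x$. When $k=2$, one should think of a circle bundle with connection and a global section, not necessarily parallel. Redden \cite{Red12} studied the set $T_\geo(\x)$ of isomorphism classes of trivializations, and introduced sets $T_\tp(\x)$, $T_\curv(\x)$, $T_\dR(\x)$ that receive the characteristic class, curvature and de Rham class of a trivialization. His main result, \cite[Theorem 3.15]{Red12}, says that when the characteristic class of $\x$ vanishes, these four sets form a commutative square of surjections which is a torsor for the standard square in degree $k-1$. Our purpose is to give a simpler proof of this result, for the same $M$, $V$, $\Lambda$ and $k$. It appears below as Theorem~\ref{thm:main}.

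The proof in \cite{Red12} obtains the four torsors separately. The corner $T_\geo$ uses the computation of the cohomology of the Hopkins--Singer complex away from the diagonal, and $T_\curv$ uses an exact sequence of Cheeger--Simons \cite{CS85}. The corner $T_\dR$ uses a change-of-coefficients sequence, which is derived there from two Cheeger--Simons sequences, two Bockstein sequences and a diagram lemma. The maps and their equivariance are checked afterwards, and surjectivity is inherited from the standard square.

We replace all of this by one statement. There are four homomorphisms $p_\bullet$ on the group of differential cochains, independent of $\x$, such that
\[
T_\bullet(\x)=p_\bullet\big(d^{-1}(\x)\big),\qquad \bullet\in\{\geo,\tp,\curv,\dR\}.
\]
A non-empty fiber of $d$ is a coset of $d^{-1}(0)$, so $T_\bullet(\x)$ is a coset of $T_\bullet(0)$. The four groups $T_\bullet(0)$ are the corners of the standard square. Every arrow has the form $p_\alpha(\s)\mapsto p_\beta(\s)$, which makes surjectivity, commutativity and equivariance automatic. Even the surjectivity of the maps in \eqref{eq:standard} need not be assumed, since it is the case $\x=0$.

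Section~\ref{sec:Review} recalls differential cocycles and proves the elementary facts about cochains that we need. Section~\ref{sec:Triv} defines the four sets, establishes the displayed equality in Proposition~\ref{prop:lift}, and deduces the theorem.

The theorem and all the definitions are due to the authors just cited, and what is new here is the route to the theorem. The observation that $d^{-1}(\x)$ is a torsor for the group of cocycles is already in \cite[Example 3.1 and Remark 3.16]{Red12}. The individual manipulations in Proposition~\ref{prop:lift} are the classical ones behind the exact sequences of \cite{CS85}, which Harvey--Lawson \cite{HL06} axiomatized in their spark complexes. We apply them directly to the equation $d\s=\x$, without first building those sequences.

Parts of the square also occur in other treatments of trivializations, a subject which goes back to Freed \cite{Fre00} and \cite{HS05}. Waldorf \cite{Wal13} proves that geometric string structures form a torsor for $\dH^3(M;\Z)$. Becker \cite{Bec13} treats sections of differential characters and their covariant derivatives by means of relative characters. Freed--Neitzke \cite[Appendix A]{FN22} discuss nonflat trivializations using a long exact sequence relating two Hopkins--Singer complexes. A recent application of Redden's theorem, to Green--Schwarz phases, is given by Li--Sun \cite{LS26}. Apart from the one in \cite{Red12}, we know of no earlier proof for the whole square. Our references to \cite{Red12} are to the arXiv version.

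\section{Review of differential cocycles}\label{sec:Review}

Chains and cochains are smooth singular, $\delta u=u\circ\partial$, and groups in negative degree are zero. For $u\in C^n(M;V)$, we write
\[
\overline{u}\in\Hom(Z_n(M),V)
\]
for the restriction of $u$ to the cycles. Note that this restriction vanishes if $u$ is a coboundary.

Integration is a cochain map $\Omega^*(M;V)\to C^*(M;V)$. It is injective, because a non-zero form has non-zero integral over some small simplex, and we use it to regard forms as cochains. De Rham's theorem \cite[Chapter 5]{War83} states that this map induces an isomorphism on cohomology. Explicitly, a form that is the coboundary of a cochain is the differential of a form, and every $V$-valued cocycle is a closed form plus a coboundary.

The following facts are standard.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(a)] Any homomorphism from $Z_n(M)$ to an abelian group extends to $C_n(M)$.
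\item[(b)] If $u\in C^n(M;V)$ and $\overline{u}=0$, then $u$ is a coboundary.
\item[(c)] If $n\geq 1$ and a form $\theta\in\Omega^n(M;V)$ lies in $C^n(M;\Lambda)$, then $\theta=0$.
\end{enumerate}
\begin{proof}
(a) The quotient $C_n(M)/Z_n(M)\cong\partial C_n(M)$ is a subgroup of a free abelian group, hence free. So $Z_n(M)$ is a direct summand.

(b) We have $u=v\circ\partial$ for a homomorphism $v\colon\partial C_n(M)\to V$. Since $V$ is divisible, $v$ extends to $C_{n-1}(M)$.

(c) Place a vertex of the standard simplex at the origin. For a smooth $n$-simplex $\sigma$ and $0\leq t\leq 1$, put $\sigma_t(y)=\sigma(ty)$. Then $t\mapsto\int_{\sigma_t}\theta$ is a path in $\Lambda$ starting at $0$. It must be constant, so $\int_\sigma\theta=0$.
\end{proof}
\end{lemma}

By (b), the map $[u]\mapsto\overline{u}$ embeds $H^n(M;V)$ in $\Hom(Z_n(M),V)$. We treat this embedding as an inclusion, so that
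\begin{equation}\label{eq:HLambda}
H^n(M;V)_\Lambda=\big\{\,\overline{b}\ \big|\ b\in C^n(M;\Lambda),\ \delta b=0\,\big\}.
\end{equation}

\begin{defn}[Hopkins--Singer \cite{HS05}]\label{defn:HS}
The \emph{differential cochains} and their differential are
\[
\dC^n=C^n(M;\Lambda)\times C^{n-1}(M;V)\times\Omega^n(M;V),\qquad
d(c,h,\omega)=(\delta c,\ \omega-c-\delta h,\ d\omega).
\]
Let $\dZ^n\subset\dC^n$ be the kernel of $d$, whose elements are the \emph{differential cocycles}. Let $\dB^n\subset\dZ^n$ be the subgroup of elements
\[
d(a,l,0)=(\delta a,\ -a-\delta l,\ 0),\qquad a\in C^{n-1}(M;\Lambda),\quad l\in C^{n-2}(M;V).
\]
Then $\dH^n(M;\Lambda)=\dZ^n/\dB^n$.
\end{defn}

In the bigraded notation of \cite{HS05,Red12}, this group is $\dH(n)^n$. The arrows of \eqref{eq:standard} send the class of $(c,h,\omega)$ to $[c]$ and to $\omega$, and send these to $\overline{c}$ and $\overline{\omega}$.

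\begin{rem}\label{rem:characters}
For $n\geq1$, a \emph{differential character} is a homomorphism $\chi\colon Z_{n-1}(M)\to V/\Lambda$ such that $\chi\circ\partial$ is the reduction modulo $\Lambda$ of an $n$-form. Following \cite{HS05}, Redden identifies $\dH^n(M;\Lambda)$ with the group of characters by $(c,h,\omega)\mapsto\overline{h}\bmod\Lambda$. Our argument does not use this identification, but we recall its proof so that the theorem can be read in either model.

The map clearly kills $\dB^n$. Given $\chi$ with form $\omega$, extend $\chi$ to the free group $C_{n-1}(M)$ and lift it to $h\in C^{n-1}(M;V)$. Then $c=\omega-\delta h$ is $\Lambda$-valued, and $\delta c=d\omega$ vanishes by Lemma~\ref{lem:basic}(c). So $(c,h,\omega)$ is a cocycle mapping to $\chi$. Conversely, let $(c,h,\omega)$ be a cocycle with $\overline{h}$ valued in $\Lambda$. By (a) and (b), $h=-a-\delta l$ with $a$ valued in $\Lambda$. Then $\omega=c-\delta a$ vanishes by (c), and $(c,h,\omega)=d(a,l,0)$.
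\end{rem}

\section{Trivializations and the torsor square}\label{sec:Triv}

Fix $k\geq1$ and a differential cocycle $\x=(c,h,\omega)\in\dZ^k$.\footnote{For $k=0$ there is nothing to prove. The condition $[c]=0$ forces $\x=0$, and every corner of both squares is a point.} In particular, $\delta h=\omega-c$.

\subsection{Four sets associated to a cocycle}
Let $S(\x)=d^{-1}(\x)\subset\dC^{k-1}$ be the set of trivializations of $\x$. A triple $\s=(b,\kappa,\eta)\in\dC^{k-1}$ lies in $S(\x)$ exactly when
\begin{equation}\label{eq:triv}
\delta b=c\qquad\text{and}\qquad \eta=h+b+\delta\kappa .
\end{equation}
Indeed, the remaining equation $d\eta=\omega$ follows by applying $\delta$ to the second of these.

\begin{defn}[Redden \cite{Red12}]\label{defn:sets}
The four sets associated to $\x$ are
\begin{align*}
T_\geo(\x)&=S(\x)\big/\dB^{k-1},\\
T_\tp(\x)&=\big\{\,b\in C^{k-1}(M;\Lambda)\ \big|\ \delta b=c\,\big\}\big/\delta C^{k-2}(M;\Lambda),\\
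T_\curv(\x)&=\big\{\,\eta\in\Omega^{k-1}(M;V)\ \big|\ \overline{\eta}\equiv\overline{h}\bmod\Lambda\,\big\},\\
T_\dR(\x)&=\big\{\,\chi\in\Hom(Z_{k-1}(M),V)\ \big|\ \chi\equiv\overline{h}\bmod\Lambda,\ \ \chi\circ\partial\in\Omega^k(M;V)\,\big\}.
\end{align*}
\end{defn}

The last set is the fiber over $[\x]$ of the map $\dH^k(M;0)\to\dH^k(M;\Lambda)$ of groups of characters, as in \cite[Definition 3.7]{Red12}. The condition on $\chi\circ\partial$ says that $\chi\in\dH^k(M;0)$. It is left implicit in the formula displayed there and is spelled out in \cite[Section 4]{Red12}.

Each of these sets is a subset of an abelian group that does not depend on $\x$, and each of those groups receives a homomorphism from $\dC^{k-1}$. For $\s=(b,\kappa,\eta)$, put
\begin{align*}
p_\geo(\s)&=[\s]\in\dC^{k-1}/\dB^{k-1}, &
p_\tp(\s)&=[b]\in C^{k-1}(M;\Lambda)/\delta C^{k-2}(M;\Lambda),\\
p_\curv(\s)&=\eta\in\Omega^{k-1}(M;V), &
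p_\dR(\s)&=\overline{\eta}\in\Hom(Z_{k-1}(M),V).
\end{align*}

\subsection{Lifting to trivializations}

\begin{prop}\label{prop:lift}
For every $\x\in\dZ^k$ and every $\bullet\in\{\geo,\tp,\curv,\dR\}$,
\[
T_\bullet(\x)=p_\bullet\big(S(\x)\big).
\]
\begin{proof}
For $T_\geo$ this is the definition. If $(b,\kappa,\eta)\in S(\x)$, then \eqref{eq:triv} gives $\delta b=c$ and
\begin{equation}\label{eq:oncycles}
\overline{\eta}=\overline{h}+\overline{b}.
\end{equation}
Since $b$ is $\Lambda$-valued and $\overline{\eta}\circ\partial=d\eta$, we get $[b]\in T_\tp(\x)$, $\eta\in T_\curv(\x)$ and $\overline{\eta}\in T_\dR(\x)$. It remains to show that every element of these three sets comes from a solution of \eqref{eq:triv}.

\emph{Step 1.} Let $[b]\in T_\tp(\x)$. Then $\delta(h+b)=\omega$. By de Rham's theorem, $\omega=d\eta_0$ for some form $\eta_0$, and the cocycle $h+b-\eta_0$ equals $\eta_1-\delta\kappa$ for some closed form $\eta_1$ and some cochain $\kappa$. Hence $(b,\kappa,\eta_0+\eta_1)\in S(\x)$.

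\emph{Step 2.} Let $\chi\in T_\dR(\x)$. By Lemma~\ref{lem:basic}(a), the $\Lambda$-valued homomorphism $\chi-\overline{h}$ equals $\overline{b}$ for some $b\in C^{k-1}(M;\Lambda)$. Composing with $\partial$ gives
\[
\chi\circ\partial-\omega=\delta b-c .
\]
The left side is a $k$-form and the right side is $\Lambda$-valued, so both vanish by Lemma~\ref{lem:basic}(c). Step~1 now completes $b$ to a trivialization $(b,\kappa,\eta)$, and $\overline{\eta}=\chi$ by \eqref{eq:oncycles}.

\emph{Step 3.} Let $\eta\in T_\curv(\x)$. Then $\overline{\eta}\in T_\dR(\x)$, so Step~2 provides $b$ with $\delta b=c$ and $\overline{\eta}=\overline{h}+\overline{b}$. By Lemma~\ref{lem:basic}(b), $\eta-h-b=\delta\kappa$ for some $\kappa$. Hence $(b,\kappa,\eta)\in S(\x)$.
\end{proof}
\end{prop}

\subsection{The torsor square}
Redden's four arrows are given by the formulas
\begin{equation}\label{eq:arrows}
[(b,\kappa,\eta)]\mapsto[b],\qquad
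[(b,\kappa,\eta)]\mapsto\eta,\qquad
[b]\mapsto\overline{h}+\overline{b},\qquad
\eta\mapsto\overline{\eta}.
\end{equation}
They do not depend on representatives: adding an element of $\dB^{k-1}$ fixes $\eta$ and changes $b$ by a coboundary, and coboundaries vanish on cycles.

\begin{thm}[Redden {\cite[Proposition 3.11 and Theorem 3.15]{Red12}}]\label{thm:main}
Let $\x=(c,h,\omega)\in\dZ^k$. If $[c]\neq0$ in $H^k(M;\Lambda)$, all four sets $T_\bullet(\x)$ are empty. If $[c]=0$, the formulas \eqref{eq:arrows} define a commutative square of surjections, drawn on the left, and it is a torsor for the standard square drawn on the right:
\[
\xymatrix{
T_\geo(\x)\ar[r]\ar[d] & T_\tp(\x)\ar[d]\\
T_\curv(\x)\ar[r] & T_\dR(\x)}
\qquad\qquad
\xymatrix{
\dH^{k-1}(M;\Lambda)\ar[r]\ar[d] & H^{k-1}(M;\Lambda)\ar[d]\\
\Omega^{k-1}(M;V)_\Lambda\ar[r] & H^{k-1}(M;V)_\Lambda .}
\]
That is, each set is non-empty, the group in the same position acts on it freely and transitively by addition, and each arrow is equivariant along the corresponding homomorphism. The arrows and actions are natural under pullback by smooth maps.
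\begin{proof}
By Proposition~\ref{prop:lift}, the four sets and $S(\x)$ are either all empty or all non-empty. By its definition, $T_\tp(\x)$ is non-empty exactly when $[c]=0$. Assume this, and choose $\s_0\in S(\x)$. Then $S(\x)=\s_0+\dZ^{k-1}$ and $S(0)=\dZ^{k-1}$. Applying the homomorphism $p_\bullet$ and Proposition~\ref{prop:lift} gives
\[
T_\bullet(\x)=p_\bullet(\s_0)+T_\bullet(0),\qquad T_\bullet(0)=p_\bullet(\dZ^{k-1}).
\]
So $T_\bullet(\x)$ is a coset of the subgroup $T_\bullet(0)$, and hence a torsor for it under addition.

Let $f$ be one of the arrows, from the corner $\alpha$ to the corner $\beta$, and let $f_0$ be the same arrow for the zero cocycle. By \eqref{eq:arrows} and \eqref{eq:oncycles},
\[
f\big(p_\alpha(\s)\big)=p_\beta(\s)\qquad\text{for all }\s\in S(\x).
\]
By Proposition~\ref{prop:lift}, it follows that $f$ maps $T_\alpha(\x)$ onto $T_\beta(\x)$, and that the square commutes, since both composites send $p_\geo(\s)$ to $p_\dR(\s)$. Equivariance follows too: for $\s\in S(\x)$ and $\z\in\dZ^{k-1}$,
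\[
f\big(p_\alpha(\s)+p_\alpha(\z)\big)=p_\beta(\s+\z)=f\big(p_\alpha(\s)\big)+f_0\big(p_\alpha(\z)\big).
\]

It remains to recognize the square $T_\bullet(0)$. By definition, $T_\geo(0)=\dH^{k-1}(M;\Lambda)$ and $T_\tp(0)=H^{k-1}(M;\Lambda)$. The group $T_\curv(0)$ consists of the forms with periods in $\Lambda$. These are closed because they lie in $p_\curv(\dZ^{k-1})$, so $T_\curv(0)=\Omega^{k-1}(M;V)_\Lambda$. The group $T_\dR(0)$ is the image of $T_\tp(0)$ under $[b]\mapsto\overline{b}$, which is $H^{k-1}(M;V)_\Lambda$ by \eqref{eq:HLambda}. For $h=0$, the formulas \eqref{eq:arrows} are those of the standard square.

Finally, neither the arrows nor the actions involve $\s_0$, and their formulas commute with pullback.
\end{proof}
\end{thm}

\begin{rem}
In \cite{Red12}, the two upper sets arise as the isomorphism classes of groupoids. Their objects are the trivializations $\s$ and the cochains $b$ with $\delta b=c$. Their morphisms $\s\to\s+d(a,l,0)$ and $b\to b+\delta a$ are given by $(a,l)$ and by $a$, modulo coboundaries. Sending $(a,l)$ to $a$, and viewing the two lower sets as discrete categories, turns \eqref{eq:arrows} into the commutative square of functors of \cite[Proposition 3.12]{Red12}.
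\end{rem}

\end{document}
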